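\documentclass{article}
\usepackage{amsmath,amssymb,bm}
\def\ri{\mathrm{i}}
\def\rd{\mathrm{d}}
\def\re{\mathrm{e}}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Ree}{Re}

\begin{document}
\noindent{\large\textbf{The limits of protecting coherence in a static gravitational field}}

\vspace{2\baselineskip}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\textbf{Abstract}}\\
A particle with internal degrees of freedom is considered, in a superposition of two
branches confined at different heights in a static gravitational field of any strength.
Its center of mass is quantized, and is driven by arbitrary time dependent forces which
are blind to the internal energy. For a smooth energy distribution, it is proved that the
square of the visibility is at most $\kappa+O(1/t)$, with an explicit remainder valid at
all times. Here $\kappa$ is the fraction of the red shift which is compensated, on average,
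by the motion. The leading term is optimal. In a weak field, this means that keeping a
visibility $\Gamma$ across a height $\Delta x$ requires a kinetic energy
$\Gamma^2\,m\,g\,\Delta x$. It is also proved that for any finite set of nearby rest energies,
and a small enough Compton wavelength, there are static potential wells which keep the
visibility close to one forever.

\section{Introduction}
A superposition of two positions loses its coherence when some other degree of freedom
records the position. In a gravitational field the internal degrees of freedom of a particle
make such a record, since they evolve at different rates at different heights.

This was found for clocks in \cite{ZC}, and for thermal states of composite particles in
\cite{NP}. For two prescribed world lines, the visibility is the modulus of the characteristic
function of the internal energy, evaluated at the difference of the proper times
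\cite{NP,NP1}. For a discrete spectrum it need not tend to zero \cite{AB}.

Shariati, Khorrami, and Loran \cite{SKL} treated a general static metric and a general initial
state. Their Hamiltonian is $f(X)\,H+V(X)$, where $f$ is the red shift factor, $H$ is the
internal Hamiltonian, and $V$ is an external potential. Expanding to second order in time,
they found a linear change of the coherence, due to initial correlations, and a quadratic
decrease with the time scale
\begin{equation}\label{t2}
t_2=\frac{h}{\Delta f\,\Delta E},
\end{equation}
where $\Delta f$ is the red shift difference and $\Delta E$ is the spread of the internal energy.
They also concluded that $V$ has no influence on the decoherence.

That Hamiltonian has no kinetic term. A confined particle does move, however, and motion
slows a clock. The resulting shifts and losses of visibility have been calculated for trapped
particles \cite{YT,HMZ,SF} and for guided wave packets \cite{Ro,PFZ,Mi}. It is also clear from
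\cite{NP} that two classical world lines of equal proper time produce no decoherence. These
works concern given traps or given trajectories. They leave open how much coherence the best
possible forces can preserve. An argument with world lines does not settle this. Under a
general drive the components of different mass move differently, and a postselected quantum
clock can even appear to run ahead of a static one \cite{KMF}.

Here the kinetic term is kept in its relativistic form, and no expansion is made in time or in
the strength of the field. Each branch is confined to a fixed cell, inside which it may be
driven in any way that does not involve the internal energy. For a continuous spectrum, it is
shown that the visibility $\Gamma$ of any recombination satisfies
\begin{equation}\label{intro}
\Gamma^2\leq\frac{L_++7\,\sigma}{G+\sigma}.
\end{equation}
In this relation $G\geq0$ is the difference of the readings of two static clocks, one at the top
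of each cell, $L_+$ is the mean proper time which the upper branch loses relative to its static
clock, and $\sigma$ is the time resolution of the internal state. Initial correlations are allowed.
For a thermal state with a constant heat capacity of at least $3\,k_\mathrm{B}$, this gives
\begin{equation}
\Gamma^2\leq\kappa+\frac{t_2}{t},\qquad\kappa=\frac{L_+}{G}.
\end{equation}
The term $\kappa$ is shown to be optimal for every $\kappa$ between zero and one, and the optimal
coefficient of the initial quadratic decrease is obtained as well. Finally, static wells are
constructed, at any prescribed points of any static space-time, in which a particle with finitely
many levels stays coherent for all times. So the conclusion of \cite{SKL} about external potentials
does not survive the inclusion of the kinetic term, and (\ref{intro}) says how far it can fail.

Several ideas used below are old. Treating the proper time as the conjugate of the rest energy goes
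back to \cite{Gr}; see also \cite{KM,Ha}. The relation between analyticity and a one-sided delay,
and the delay operator, are borrowed from scattering theory \cite{Wi,Sm}. The choice of the wells is
suggested by the time dilation of a muon bound in a Coulomb field, which does not depend on its
mass \cite{Ub}.

Section 2 introduces the Hamiltonian and continues it to complex rest energies. In section 3 this is
used to bound the visibility. In section 4 the traps are constructed. Section 5 deals with thermal
states, and section 6 contains a summary.

\section{The Hamiltonian corresponding to a confined particle}
Let the metric be
\begin{equation}
\rd s^2=-c^2\,f^2\,\rd t^2+g_{i\,j}\,\rd x^i\,\rd x^j,
\end{equation}
with smooth time independent coefficients. A \textit{cell} is a bounded open region $\Omega$ of space,
on the closure of which $f$ is positive. The supremum and the infimum of $f$ on the cell are denoted
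by $\bar f$ and $\underline f$. The center of mass is described by $L^2(\Omega,f^{-1}\,\rd v)$, where
$\rd v$ is the spatial volume element. Let $K\geq0$ be the operator defined by
\begin{equation}\label{K}
\langle\psi,K\,\psi\rangle=\hbar^2\,c^2\int_\Omega\rd v\;f\,g^{i\,j}\,\partial_i\psi^*\,\partial_j\psi,
\end{equation}
with Dirichlet boundary conditions. For a total rest energy $M>0$, which includes the internal energy,
the Hamiltonian is taken to be
\begin{equation}\label{H}
\bm{H}(M,t)=S(M)+V(t),\qquad S(M)=(K+M^2\,f^2)^{1/2}.
\end{equation}
$S(M)$ generates the positive frequency solutions of the Klein--Gordon equation in the cell. Dropping $K$
gives the Hamiltonian of \cite{SKL}, and the weak field, low velocity expansion gives that of \cite{NP}.

The Hilbert space may be tensored with an auxiliary space, describing an apparatus, the degeneracy of the
levels, or the purification of a mixed state. The control $V(t)$ is any bounded self-adjoint operator on
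the product, piecewise strongly continuous in $t$, and independent of $M$. No estimate in this section or
the next one depends on its size.

To continue $S(M)$ to complex $M$, put $A(z)=-\ri\,(K+z\,f^2)$ for $\Imm z\geq0$. This is a skew-adjoint
operator plus a bounded nonnegative one, so $\|[A(z)+s]^{-1}\|\leq1/s$ for $s>0$. Define
\begin{equation}\label{B}
B(z)=\frac{\re^{\ri\pi/4}}{\pi}\int_0^\infty\rd s\,\sqrt{s}\,\left\{[A(0)+s]^{-1}-[A(z)+s]^{-1}\right\}.
\end{equation}
The norm of the expression in braces is at most $\min(2/s,\,|z|\,\bar f^2/s^2)$. Hence $B$ is analytic in
the upper half plane, is norm continuous up to the real axis, and satisfies
\begin{equation}\label{growth}
\|B(z)\|\leq2\,\bar f\,|z|^{1/2}.
\end{equation}
For real $z$, the spectral theorem gives $B(z)=(K+z\,f^2)^{1/2}-K^{1/2}$, where the root of a negative
number is taken on the positive imaginary axis.

For a unit vector $\psi$, consider the harmonic function
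$\Imm\langle\psi,B(z)\,\psi\rangle-\bar f\,\Imm\sqrt{z}$. It vanishes for $z\geq0$. It is nonpositive for
$z<0$, since then $K+z\,f^2\geq-|z|\,\bar f^2$. It grows at most like $|z|^{1/2}$. By the
Phragm\'en--Lindel\"of principle it is nonpositive in the whole half plane. So
$S(M)=K^{1/2}+B(M^2)$ satisfies
\begin{equation}\label{ImS}
\Imm S(M)\leq\bar f\,\Imm M,\qquad\Ree M>0,\quad\Imm M\geq0.
\end{equation}
By reflection in the real axis, $B(M^2)$ extends analytically to all of $\Ree M>0$.

For real $M$, the bounded self-adjoint operator
\begin{equation}
R(M)=S'(M)
\end{equation}
is the rate of the proper time. Its classical counterpart is $f\,\sqrt{1-v^2/c^2}$, with $v$ the locally
measured speed. Letting $\Imm M$ tend to zero in (\ref{ImS}), and applying Cauchy's estimate to
(\ref{growth}), one obtains
\begin{equation}\label{Rup}
R(M)\leq\bar f,\qquad\|S''(M)\|\leq\frac{24\,\bar f}{M}.
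\end{equation}
On the other hand, differentiating the integral representation of the square root gives
\begin{align}\label{Rlow}
R&=\frac{2\,M}{\pi}\int_0^\infty\rd s\,\sqrt{s}\,(S^2+s)^{-1}\,f^2\,(S^2+s)^{-1}\nonumber\\
&\geq M\,\underline f^2\,S^{-1}\geq2\,\underline f-\frac{S}{M}.
\end{align}
So $R$ is positive, and in terms of the kinetic energy $E_\mathrm{kin}=S-M\,f$,
\begin{equation}\label{kin}
0\leq\bar f-R\leq\frac{E_\mathrm{kin}}{M}+2\,(\bar f-\underline f).
\end{equation}

\section{The evolution}
In this section $\hbar=1$. Consider first one cell, and let $U(M,t)$ be the evolution operator of (\ref{H}).
In the interaction picture of $K^{1/2}$ the generator is bounded, so the Dyson series shows that $U$ is
analytic for $\Ree M>0$. By (\ref{ImS}), for $\Imm M\geq0$ the logarithmic time derivative of the norm of a
solution is at most $\bar f\,\Imm M$. Hence
\begin{equation}\label{Y}
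Y(M)=\re^{\ri M\bar f\,t}\,U(M,t)\quad\mbox{satisfies}\quad\|Y(M)\|\leq1,
\qquad\Ree M>0,\ \Imm M\geq0.
\end{equation}
For real $M$ it is unitary, and Duhamel's formula gives
\begin{equation}\label{Q}
Y'=\ri\,Y\,Q,\qquad Q(M)=\int_0^t\rd t'\;U^\dagger(M,t')\,[\bar f-R(M)]\,U(M,t').
\end{equation}
$Q$ is the lag of the particle behind a static clock at the top of the cell. One has $0\leq Q\leq\bar f\,t$.

The spectrum is taken to be continuous for now. The state of the branch is a vector valued function
$\Psi(M,t)=U(M,t)\,\Psi(M,0)$, with $\int\rd M\,\|\Psi\|^2=1$. The reading $\theta$ of the internal clock is
the variable conjugate to $M$. Its probability density is
\begin{equation}
\nu(\theta)=\|\hat\Psi(\theta,t)\|^2,\qquad
\hat\Psi(\theta,t)=\frac{1}{\sqrt{2\,\pi}}\int_0^\infty\rd M\;\re^{\ri M\theta}\,\Psi(M,t).
\end{equation}
It is assumed that at $t=0$ this distribution has a mean $a$, and a standard deviation not exceeding a finite
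$\sigma$. Equivalently, $\psi(M)=\re^{\ri Ma}\,\Psi(M,0)$ belongs to the Sobolev space $H^1_0(0,\infty)$, with
$\langle\psi,\psi'\rangle=0$ and $\|\psi'\|\leq\sigma$. The motion and the internal energy may be correlated.
Denote by $L$ and $\Delta L$ the mean and the standard deviation of $Q$ in the initial state.

Put $u=Y\,\psi$ and $\xi=\theta-a-\bar f\,t$. Then $\nu(\theta)=\|\hat u(\xi)\|^2$, and multiplication by
$\xi$ corresponds to $\ri\,\partial_M$. As $\ri\,u'=Y\,(\ri\,\psi'-Q\,\psi)$, the mean and the standard deviation
of $\theta$ at the time $t$ satisfy
\begin{equation}\label{moments}
\langle\theta\rangle=a+\bar f\,t-L,\qquad\Delta\theta\leq\sigma+\Delta L.
\end{equation}
The spread $\Delta L$ may be far larger than $\sigma$. The point of (\ref{Y}) is that the distribution can
spread in only one direction. To see this, first let $\psi$ be smooth with compact support in $(0,\infty)$,
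and for $\xi>0$ and $b\geq0$ define
\begin{equation}
J(b)=\frac{1}{\sqrt{2\,\pi}}\int\rd M\;\re^{\ri\,(M+\ri b)\,\xi}\,Y(M+\ri\,b)\,\psi(M).
\end{equation}
One has $J(0)=\hat u(\xi)$ and $J(\infty)=0$. On the analytic factor $\partial_b$ acts as $\ri\,\partial_M$. So
an integration by parts gives $J'(b)=-\ri\,\re^{-b\xi}\,\hat u_b(\xi)$, where $u_b(M)=Y(M+\ri\,b)\,\psi'(M)$.
Therefore
\begin{equation}
\hat u(\xi)=\ri\int_0^\infty\rd b\;\re^{-b\xi}\,\hat u_b(\xi).
\end{equation}
By (\ref{Y}) and Plancherel's theorem, the $L^2$ norm of $\hat u_b$ is at most $\|\psi'\|$. By Minkowski's
inequality, the $L^2$ norm of $\hat u$ on the half line $\xi>s$ is then at most $\|\psi'\|/s$. This extends to
all of $H^1_0$ by density. So, for every control and every time,
\begin{equation}\label{tail}
\mathrm{Prob}(\xi>s)\leq\frac{\sigma^2}{s^2},\qquad s>0.
\end{equation}

Now consider two disjoint cells, each with its own control, and an equal superposition of two branches
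$\Psi_+$ and $\Psi_-$. Denote the values of $\bar f$ by $f_+>f_-$, let $\sigma$ bound both initial standard
deviations, and put
\begin{equation}
\Delta f=f_+-f_-,\qquad G=a_+-a_-+t\,\Delta f.
\end{equation}
The offset $(a_+-a_-)$ corresponds to the initial phases which produce the linear term of \cite{SKL}. If it is
negative the two readings first approach each other, and the coherence can grow. The visibility is defined as
\begin{equation}\label{vis}
\Gamma(t)=\sup_{\|W\|\leq1}\left|\int\rd M\;\langle\Psi_-(M,t),W\,\Psi_+(M,t)\rangle\right|,
\end{equation}
where $W$ maps the Hilbert space of the upper cell to that of the lower one, and does not depend on $M$. It
bounds the fringe contrast of every recombination which leaves the internal energy alone. Coherences between
different values of $M$ do not enter (\ref{vis}), so a mixture of energies can be replaced by a superposition
with the same weights. By Plancherel's theorem and the Cauchy--Schwarz inequality,
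\begin{equation}\label{F}
\Gamma\leq F=\int\rd\theta\,\sqrt{\nu_+\,\nu_-},\qquad
F^2\leq\left(\int\rd\theta\;\nu_+\,w\right)\left(\int\rd\theta\;\frac{\nu_-}{w}\right),
\end{equation}
for any positive function $w(\theta)$.

Suppose that $G\geq0$. Noting that $\xi_+=\xi_--G$, choose
\begin{equation}
w=\max(2\,\sigma-\xi_+,\,\sigma)=\max(G+2\,\sigma-\xi_-,\,\sigma).
\end{equation}
The first form equals $2\,\sigma-\xi_++\max(\xi_+-\sigma,0)$. So (\ref{moments}) and (\ref{tail}) give
\begin{equation}\label{w1}
\int\rd\theta\;\nu_+\,w\leq2\,\sigma+L_++\int_\sigma^\infty\rd s\;\frac{\sigma^2}{s^2}=L_++3\,\sigma.
\end{equation}
By the second form, $1/w$ is a nondecreasing function of $\xi_-$, which equals $1/(G+\sigma)$ at $\xi_-=\sigma$
and is constant for $\xi_-\geq G+\sigma$. So (\ref{tail}) gives
\begin{align}\label{w2}
\int\rd\theta\;\frac{\nu_-}{w}&\leq\frac{1}{G+\sigma}
+\int_\sigma^{G+\sigma}\frac{\sigma^2\,\rd s}{s^2\,(G+2\,\sigma-s)^2}\nonumber\\
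&\leq\frac{1}{G+\sigma}\left(1+\frac{4\,\sigma}{G+\sigma}\right),
\end{align}
where $(s\,s')^{-2}\leq2\,(s+s')^{-2}\,(s^{-2}+s'^{-2})$ has been used, with $s'=G+2\,\sigma-s$. If
$L_++3\,\sigma\leq G+\sigma$, the product of (\ref{w1}) and (\ref{w2}) is at most $(L_++7\,\sigma)/(G+\sigma)$.
Otherwise that ratio exceeds one, while $\Gamma\leq1$. This proves the first result.

\textit{For every static metric, every pair of cells, every control, and every initial state with a finite
$\sigma$, at every time at which $G\geq0$,}
\begin{equation}\label{main}
\Gamma^2\leq\frac{L_++7\,\sigma}{G+\sigma}.
\end{equation}

No condition has been put on the motion of the lower branch. For $a_+=a_-$, inserting (\ref{kin}) results in
\begin{equation}\label{energy}
\Gamma^2\leq\frac{1}{\Delta f}\left[\left\langle\frac{E_\mathrm{kin}}{M}\right\rangle
+2\,(\bar f-\underline f)+\frac{7\,\sigma}{t}\right],
\end{equation}
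where the first two terms refer to the upper cell, and the expectation is also averaged over the times from $0$ to $t$.

For short times, a standard overlap inequality is more useful. The functions $n_\pm=\sqrt{\nu_\pm}$ are unit
vectors with the inner product $F$. With $m_\pm$ the means of $\nu_\pm$,
\begin{equation}
(m_+-m_-)\,F=\langle(\theta-m_-)\,n_-,n_+\rangle-\langle n_-,(\theta-m_+)\,n_+\rangle.
\end{equation}
Since $(\theta-m_\pm)\,n_\pm$ is orthogonal to $n_\pm$, the modulus of the right-hand side is at most
$(\Delta\theta_++\Delta\theta_-)\,\sqrt{1-F^2}$. Using (\ref{moments}),
\begin{equation}
\Gamma^2\leq\left[1+\left(\frac{G-L_++L_-}{2\,\sigma+\Delta L_++\Delta L_-}\right)^2\right]^{-1}.
\end{equation}
One has $L_-\geq0$ and $\Delta L_\pm\leq f_+\,t/2$. So if $a_+=a_-$ and $L_+\leq\kappa\,G$ with $\kappa\leq1$, then
\begin{equation}\label{short}
\Gamma^2\leq1-(1-\kappa)^2\left(\frac{t\,\Delta f}{2\,\sigma}\right)^2
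+O\left[\left(\frac{f_+\,t}{\sigma}\right)^3\right],
\end{equation}
uniformly in the control.

For a discrete spectrum there are revivals, so (\ref{main}) must acquire a correction. Let the branches start in
unit vectors $\chi_\pm$ which do not depend on $M$, with a common energy distribution $\mu$. Suppose that $\mu$ can
be turned into a density $p$ by moving each part of its weight by at most $\eta$, and put $\sigma=\|(\sqrt p)'\|$,
with $\sqrt p\in H^1_0$. Suppose also that both distributions are supported in an interval $I\subset[\eta,\infty)$,
on which $\langle\chi_\pm,Q_\pm(M)\,\chi_\pm\rangle\leq L$.

In either cell, $y(z)=Y(\sqrt z)\,\chi$ is analytic in the upper half plane, with norm at most one. By Pick's
theorem \cite{AM}, for such a function the kernel
\begin{equation}
\frac{1-\langle y(z'),y(z)\rangle}{-\ri\,(z-z'^*)}
\end{equation}
is positive semidefinite. By (\ref{Q}), its diagonal tends to $\langle\chi,Q(M)\,\chi\rangle/(2\,M)$ as $z$ tends to
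$M^2$. The positivity of the two by two determinants then gives, for $M,M'\in I$ with $|M-M'|\leq\eta$,
\begin{equation}
\|Y(M)\,\chi-Y(M')\,\chi\|^2\leq\frac{|M^2-M'^2|}{\sqrt{M\,M'}}\,L\leq\frac94\,\eta\,L.
\end{equation}
The quantity averaged in (\ref{vis}) is $\re^{-\ri MG}\,\langle Y_-\,\chi_-,W\,Y_+\,\chi_+\rangle$, with
$G=t\,\Delta f$. It changes by at most $\eta\,G+3\,\sqrt{\eta\,L}$ when $M$ is replaced by $M'$. Applying
(\ref{main}) to $p$, and restoring $\hbar$, the visibility corresponding to $\mu$ is seen to satisfy
\begin{equation}\label{discrete}
\Gamma\leq\left(\frac{L+7\,\sigma}{G+\sigma}\right)^{1/2}+\frac{\eta\,G}{\hbar}
+3\left(\frac{\eta\,L}{\hbar}\right)^{1/2}.
\end{equation}
For $L\leq G$, the extra terms are small as long as $t$ is small compared to $\hbar/(\eta\,\Delta f)$, which is
the scale of the revival time for levels of spacing $\eta$.

\section{Traps which preserve the coherence}
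The traps of this section are static and small. They are studied in the limit $\hbar\to0$, with the metric and
the energies fixed, and $o(1)$ refers to that limit. This is the same as keeping $\hbar$ fixed and magnifying
the geometry. The small parameter is the ratio of the Compton wavelength to the length scales of the geometry.
The rest energy is assumed to lie in the interval
\begin{equation}\label{window}
|M-M_0|\leq\delta\,M_0,\qquad0<\delta\leq\tfrac12.
\end{equation}

Two flat models are needed. Let $D$ be a region of a Euclidean space with coordinates $y^i$, put $r=|y|$, and
let $P^2$ be minus the Dirichlet Laplacian of $D$. Define
\begin{equation}
S_0(M)=(P^2+M^2)^{1/2},\qquad H_0(M)=S_0(M)-\frac{\alpha}{r},
\end{equation}
and denote the bottom of the spectrum of $H_0(M)$ by $e(M)$.

In the first model $D$ is a ball of radius $\pi/k$, and $\alpha=0$. Then $e(M)=\sqrt{k^2+M^2}$ is a simple isolated
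eigenvalue, and its normalized eigenvector $\varphi_M$ does not depend on $M$. By choosing $k$, the rate $e'(M_0)$
can be given any value in $(0,1)$.

In the second model $D$ is a circular cone with its apex at the origin, so that $H_0$ is the operator of \cite{He}
with the whole space replaced by a cone. Let $\ell\,(\ell+1)$ be the lowest Dirichlet eigenvalue of the section of
the cone on the unit sphere, and $\Theta$ the corresponding eigenfunction. A narrow cone has $\ell$ as large as one
wishes. Adding the angular energy to the radial Hardy inequality gives
\begin{equation}
\left(\ell+\tfrac12\right)\|r^{-1}\,\varphi\|\leq\|\nabla\varphi\|,\qquad\varphi\in H^1_0(D).
\end{equation}
So for $0\leq\alpha<\ell+\frac12$, the operator $H_0$ is self-adjoint on $H^1_0(D)$ by the Kato--Rellich theorem.
As the square root is operator monotone, one also has
\begin{equation}\label{form}
\frac{\alpha}{r}\leq\vartheta\,S_0,\qquad\vartheta=\frac{\alpha}{\ell+\frac12}<1.
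\end{equation}
Neither the cone nor the potential contains a length. So a dilation shows that
\begin{equation}\label{linear}
e(M)=\lambda(\alpha)\,M.
\end{equation}
The function $\lambda$ is finite and concave for $\alpha<\ell+\frac12$, hence continuous, and $\lambda(0)=1$. The
trial function $r^\ell\,\re^{-k\,r}\,\Theta$ has $\langle P^2\rangle=k^2$ and $\langle r^{-1}\rangle=k/(\ell+1)$.
Using $\langle S_0\rangle\leq\sqrt{k^2+M^2}$ and minimizing over $k$,
\begin{equation}
\lambda(\alpha)\leq\left[1-\frac{\alpha^2}{(\ell+1)^2}\right]^{1/2}.
\end{equation}
At $\alpha=\ell$ the right-hand side tends to zero for large $\ell$. So every $\lambda\in(0,1)$ is realized by some
cone and some $\alpha\in(0,\ell)$.

For such a choice, (\ref{linear}) is a simple isolated eigenvalue. Indeed, multiplication by $r^{-1/2}$ is compact
from $H^1_0(D)$ to $L^2(D)$, by Hardy's inequality near the apex, its decay at infinity, and Rellich's theorem in
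between. So $S_0^{-1}\,r^{-1}\,S_0^{-1}$ is compact, and hence so is the difference of the resolvents of $H_0$ and
$S_0$. By Weyl's theorem, the spectrum of $H_0$ below $M$ is discrete. Next, $\exp(-\tau\,S_0)$ is a positive
mixture of Dirichlet heat kernels, so it maps nonzero nonnegative functions to strictly positive ones. On nonnegative
functions $\exp(-\tau\,H_0)$ is at least as large, as is seen from the Trotter formula with the potential cut off,
followed by the removal of the cutoff. The Perron--Frobenius theorem \cite{RS} then shows that the ground state
$\varphi_M$ is unique and positive. The $\varphi_M$'s are dilations of one another, and the gap above the ground
state is $b\,M$ for some $b>0$.

Since $\|H_0(M)-H_0(M_0)\|\leq|M-M_0|$, the norm of $[H_0(M_0)-\lambda\,M_0]\,\varphi_M$ is at most
$2\,\delta\,M_0$. So the part of $\varphi_M$ orthogonal to $\varphi_{M_0}$ has norm at most $2\,\delta/b$. Both vectors
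being positive,
\begin{equation}\label{close}
\|\varphi_M-\varphi_{M_0}\|\leq\frac{3\,\delta}{b}.
\end{equation}

Either model can be placed at a point $x_0$ of the curved space. Take coordinates with $g_{i\,j}(x_0)=\delta_{i\,j}$,
and put $x=x_0+\hbar\,c\,y$ and $f_0=f(x_0)$. The cell is the region $y\in D_\hbar$. For the ball $D_\hbar=D$. For
the cone, $D_\hbar$ is the part of $D$ with $\epsilon<M_0\,r<1/\epsilon$, where $\epsilon$ is proportional to
$\sqrt\hbar$. In both cases the cell shrinks to $x_0$. The potential is
\begin{equation}\label{pot}
V=f_0\left[-\frac{\alpha}{r}+\zeta(y)\right],\qquad\zeta=\sum_{j=1}^n\beta_j\,\zeta_j,
\end{equation}
where the $\zeta_j$'s are fixed real functions in $C_\mathrm{c}^\infty(D)$ and the $\beta_j$'s are real. This is smooth
and bounded in the cell. Let $e_\hbar(M,\beta)$ be the lowest eigenvalue of $S(M)+V$, and $e(M,\beta)$ the bottom of
the spectrum of $H_0(M)+\zeta$.

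To compare these, absorb the square root of the density of $f^{-1}\,\rd v$ in the wave function. The form (\ref{K})
then has the coefficients $f^2\,g^{i\,j}=f_0^2\,\delta^{i\,j}+o(1)$, and the derivatives with respect to $y$ are
shifted by functions which are $O(\hbar)$. Let $S_\hbar$ be the operator $S_0$ with $D$ replaced by $D_\hbar$.
Comparing the forms of $S^2$ and $S_\hbar^2$, and taking square roots,
\begin{equation}\label{sandwich}
[1-o(1)]\,f_0\,S_\hbar\leq S\leq[1+o(1)]\,f_0\,S_\hbar.
\end{equation}
For a unit vector $u\in H^1_0(D)$, one also has
\begin{align}
\langle u,S_0\,u\rangle&=\frac1\pi\int_0^\infty\frac{\rd s}{\sqrt s}\,
\left[1-s\,\langle u,(S_0^2+s)^{-1}\,u\rangle\right],\\
\langle u,(S_0^2+s)^{-1}\,u\rangle&=\sup_{\phi\in C_\mathrm{c}^\infty(D)}
\left[2\,\Ree\langle u,\phi\rangle-\|\nabla\phi\|^2-(M^2+s)\,\|\phi\|^2\right],
\end{align}
and the same relations for $D_\hbar$. These show that $\langle u,S_\hbar\,u\rangle\geq\langle u,S_0\,u\rangle$ on
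$H^1_0(D_\hbar)$. They also show, by dominated convergence, that the difference tends to zero for a fixed
$u\in C_\mathrm{c}^\infty(D)$. Such functions are dense in $H^1_0(D)$, so using them as trial functions gives
$\limsup e_\hbar\leq f_0\,e$. Conversely, let $u$ be a normalized ground state in the cell. By (\ref{form}) and
(\ref{sandwich}), $\langle u,S_0\,u\rangle$ stays bounded, and then
\begin{equation}\label{lower}
e_\hbar(M,\beta)\geq f_0\,\langle u,[H_0(M)+\zeta]\,u\rangle-o(1).
\end{equation}
Hence
\begin{equation}\label{conv}
e_\hbar(M,\beta)=f_0\,e(M,\beta)+o(1).
\end{equation}
The convergence is uniform on compact sets of $(M,\beta)$ with $M>0$, since all these functions have a common Lipschitz
constant.

Suppose that $\beta=o(1)$. Then (\ref{lower}), (\ref{conv}), and the gap of $H_0$ show that $u$ tends to $\varphi_M$
up to a phase, uniformly in (\ref{window}). Moreover, using $u$ as a trial vector at a nearby $M'$, and (\ref{Rup}),
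\begin{equation}
e_\hbar(M',\beta)\leq e_\hbar(M,\beta)+(M'-M)\,\langle u,R(M)\,u\rangle+O[(M'-M)^2].
\end{equation}
Letting $\hbar\to0$, and then $M'\to M$ from either side, one finds $\langle u,R(M)\,u\rangle=f_0\,e'(M)+o(1)$.

Let $\chi$ be a normalized ground state of the cell at $M=M_0$. This one vector is used as the initial state for all
$M$. Up to a phase, its distance from the ground state at $M$ is at most $d$, where $d=o(1)$ for the ball, and
$d=3\,\delta/b+o(1)$ for the cone. Decomposing $\chi$ along the ground state and its complement, it is seen that for
all $t>0$,
\begin{align}
\left|\langle\chi,U(M,t)\,\chi\rangle-\re^{-\ri\,e_\hbar t/\hbar}\right|&\leq2\,d^2,\label{amp}\\
t^{-1}\,\langle\chi,Q(M)\,\chi\rangle&=f_0\,[1-e'(M)]+O(d)+o(1).\label{lag}
\end{align}

The balls, with $V=0$, show that (\ref{main}) is optimal. Take two points with $f(x_+)>f(x_-)$. The numbers $f_\pm$
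tend to $f(x_\pm)$, and are identified with them below. Fix $\kappa\in[0,1]$ and $\lambda\in(0,1)$. The lower cell is a
ball with the rate $e'(M_0)=\lambda$. The upper cell consists of two disjoint balls, a slow one with the rate $\lambda$
and a fast one with the rate $\lambda\,f_-/f_+$. The initial states are
\begin{equation}
\Psi_-=\sqrt{p(M)}\;\chi_-,\qquad
\Psi_+=\sqrt{p(M)}\,\left(\sqrt\kappa\;\chi_\mathrm{fast}+\sqrt{1-\kappa}\;\chi_\mathrm{slow}\right),
\end{equation}
where $\sqrt p$ is a fixed smooth profile of compact support, rescaled to the interval (\ref{window}). So $a_\pm=0$, and
$\sigma$ is proportional to $\hbar/(\delta\,M_0)$. By (\ref{lag}),
\begin{equation}
\frac{L_+}{G}=\kappa\,\lambda+(1-\lambda)\,\frac{f_+}{\Delta f}+O(\delta)+o(1).
\end{equation}
The limiting ground state energies of the fast ball and the lower ball have the same derivative at $M_0$. So on
(\ref{window}) their difference is constant up to $O(\delta^2\,M_0)$, and for $G\leq N\,\sigma$ the relative phase is
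independent of $M$ up to $O(N\,\delta)+o(1)$. Choosing $W=|\chi_-\rangle\langle\chi_\mathrm{fast}|$ and using (\ref{amp}),
\begin{equation}
\Gamma\geq\sqrt\kappa-O(N\,\delta)-o(1).
\end{equation}
Taking first $\lambda$ close to one, then $\delta$ small, and then $\hbar$ small, one arrives at the second result.

\textit{For any two points with different $f$, any $\kappa\in[0,1]$, any positive $N$ and $\varepsilon$, and a small
enough Compton wavelength, there are static cells at those points and an uncorrelated initial state such that}
\begin{equation}\label{sharp}
\left|\frac{L_+}{G}-\kappa\right|\leq\varepsilon,\qquad\Gamma^2\geq\kappa-\varepsilon,
\qquad\mbox{\textit{for}}\quad0<G\leq N\,\sigma.
\end{equation}

So the leading term of (\ref{main}) cannot be replaced by any smaller continuous function of $L_+/G$ on $[0,1]$. In the
same limit $\langle E_\mathrm{kin}/M\rangle$ tends to $\kappa\,\Delta f\,f_+/f_-$. Hence (\ref{energy}) is optimal up to
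the factor $f_+/f_-$, which tends to one in a weak field.

The same mean lag can be spent differently. Let the upper cell be a single ball with the rate
$[\lambda\,f_-+(1-\kappa)\,\Delta f]/f_+$. In the same limit $L_+/G$ again tends to $\kappa$, and (\ref{amp}) gives
\begin{equation}
\Gamma^2\geq\left|\int\rd M\;p(M)\,\re^{-\ri\,(1-\kappa)\,MG/\hbar}\right|^2
\geq1-(1-\kappa)^2\left(\frac{t\,\Delta f\,\Delta E}{\hbar}\right)^2.
\end{equation}
For profiles approaching a Gaussian, $2\,\sigma\,\Delta E/\hbar$ approaches one. So the quadratic coefficient in
(\ref{short}) is optimal as well. At short times it is thus optimal to move the whole upper branch slowly, which stretches
(\ref{t2}) by the factor $1/(1-\kappa)$. At long times it is optimal to compensate the red shift completely in a fraction
$\kappa$ of that branch.

The balls cancel the red shift to first order in $(M-M_0)$. By (\ref{linear}) the cones cancel it to all orders, apart
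from the $o(1)$ term in (\ref{conv}). For finitely many distinct levels $M_1,\dots,M_n$, that term can be removed too.

First, the densities $\varphi_{M_k}^2$ are linearly independent. For if $\sum_kc_k\,\varphi_{M_k}^2=0$, integrating against
$(M_0\,r)^{\ri s}$ gives
\begin{equation}
\left[\sum_kc_k\left(\frac{M_0}{M_k}\right)^{\ri s}\right]\int\rd^3y\;(M_0\,r)^{\ri s}\,\varphi_{M_0}^2=0.
\end{equation}
The integral is nonzero for small real $s$. So the exponential sum vanishes on an interval, and all $c_k$'s are zero.
The functions in (\ref{pot}) can therefore be chosen so that $\int\rd^3y\;\zeta_j\,\varphi_{M_k}^2=\delta_{j\,k}$.
Perturbation theory for a simple isolated eigenvalue then gives
\begin{equation}
e(M_k,\beta)=\lambda\,M_k+\beta_k+O(|\beta|^2).
\end{equation}
Consider the continuous map $\Phi$ defined by
\begin{equation}
\Phi_k(\beta)=\beta_k+\lambda\,M_k-\frac{e_\hbar(M_k,\beta)}{f_0}.
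\end{equation}
By (\ref{conv}), on a fixed neighborhood of the origin $|\Phi(\beta)|\leq\mathrm{const}\,|\beta|^2+\varrho$, with
$\varrho=o(1)$. For small $\hbar$, it maps the closed ball of radius $2\,\varrho$ into itself. By Brouwer's theorem it has
a fixed point $\beta=o(1)$, and there
\begin{equation}\label{exact}
e_\hbar(M_k,\beta)=\lambda\,f_0\,M_k,\qquad k=1,\dots,n,
\end{equation}
exactly.

Now take finitely many distinct points $x_j$, and a positive number $f_*$ smaller than all $f(x_j)$'s. At each $x_j$ put
such a well, with $\lambda_j=f_*/f(x_j)$. By (\ref{exact}), the phase in (\ref{amp}) is the same in all the wells, for every
level and at every time. For small $\hbar$ one has $d\leq4\,\delta/b$, where $b$ is now the smallest of the gap constants.
The product of one amplitude in (\ref{amp}) and the conjugate of another then differs from one by at most $4\,d^2$.
Averaging over the levels gives the third result.

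\textit{For any finite set of points in any static space-time, any finite set of levels in (\ref{window}), and a small
enough Compton wavelength, there are static wells at those points, independent of the internal state, with the following
property. If the particle starts in a superposition of the vectors $\chi_j$, times any internal state on these levels, then
the reduced density matrix $\rho$ of the center of mass satisfies}
\begin{equation}\label{forever}
\left|\langle\chi_j|\,\rho(t)-\rho(0)\,|\chi_l\rangle\right|\leq
\frac{64\,\delta^2}{b^2}\,\left|\langle\chi_j|\,\rho(0)\,|\chi_l\rangle\right|
\qquad\mbox{\textit{for all}}\ t.
\end{equation}

For two points, $\Gamma(t)\geq1-64\,\delta^2/b^2$. The constant $b$ is fixed by the $\lambda_j$'s, and does not depend on the
levels or their number. The required smallness of the Compton wavelength does depend on them. There is no conflict with
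section 3, since the upper branch lags at the rate $(f_+-f_*)$, which exceeds $\Delta f$.

\section{Thermal equilibrium}
Let $\omega(M)$ be the density of the internal states. At the temperature $T$, the distribution of the rest energy is
\begin{equation}
p_T(M)=\frac{\omega(M)}{Z(T)}\,\exp\left(-\frac{M}{k_\mathrm{B}\,T}\right).
\end{equation}
In equilibrium the local temperatures obey Tolman's relation $f_+\,T_+=f_-\,T_-$. The delocalized thermal state chosen in
\cite{SKL} corresponds to
\begin{equation}
\Psi_\pm(M,0)=\sqrt{p_{T_\pm}(M)}\;\chi_\pm.
\end{equation}
The amplitudes are real, so $a_\pm=0$ and $G=t\,\Delta f$. The initial variance of the clock reading is
\begin{equation}
\sigma_T^2=\frac{\hbar^2}{4}\int\rd M\;p_T(M)\left[\frac{\omega'(M)}{\omega(M)}-\frac{1}{k_\mathrm{B}\,T}\right]^2,
\end{equation}
provided that $\sqrt{p_T}$ belongs to $H^1_0$.

For a constant heat capacity $C=n\,k_\mathrm{B}$, one has $\omega\propto E^{n-1}$, where $E$ is the energy above the
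ground state. For $n>2$, the mean of $k_\mathrm{B}\,T/E$ is $1/(n-1)$, and that of its square is $1/[(n-1)\,(n-2)]$. So
\begin{equation}
\sigma_T=\frac{\hbar}{2\,k_\mathrm{B}\,T\,\sqrt{n-2}}.
\end{equation}
The upper branch is the colder one, so $\sigma=\sigma_{T_+}$. With $\Delta E=\sqrt n\,k_\mathrm{B}\,T_+$ in (\ref{t2}),
\begin{equation}
\frac{7\,\sigma}{G}=\frac{7}{4\,\pi}\,\sqrt{\frac{n}{n-2}}\;\frac{t_2}{t}.
\end{equation}
The numerical factor is less than one for $n\geq3$. So for $C\geq3\,k_\mathrm{B}$, for every control and every $t>0$,
\begin{equation}\label{thermal}
\Gamma^2\leq\kappa+\frac{t_2}{t},\qquad\kappa=\frac{L_+}{t\,\Delta f}.
\end{equation}
The time $t_2$, which in \cite{SKL} is read from the second order expansion for a particle at rest, thus also sets the
time after which no control can keep $\Gamma^2$ appreciably above $\kappa$.

In a weak uniform field with the acceleration $g$, one has $\Delta f=g\,\Delta x/c^2$ and $M=m\,c^2$ to leading order. If
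the upper cell has the height $l$, then to that order (\ref{energy}) gives
\begin{equation}
\Gamma^2\leq\frac{\langle E_\mathrm{kin}\rangle}{m\,g\,\Delta x}+\frac{2\,l}{\Delta x}+\frac{t_2}{t}.
\end{equation}
For $l\ll\Delta x$ and $t\gg t_2$, a visibility $\Gamma$ therefore requires a root mean square speed of at least
$\Gamma\,\sqrt{2\,g\,\Delta x}$. On earth, with $\Delta x=1\,\mathrm{m}$, full protection needs about
$4.4\,\mathrm{m\,s^{-1}}$. With a tenth of that speed and $l=5\,\mathrm{mm}$, no control keeps a visibility above $0.2$
beyond $t=50\,t_2$.

\section{Concluding remarks}
The decoherence caused by a static gravitational field was analyzed with the center of mass quantized and subject to
arbitrary forces. The results are the following.
\begin{itemize}
\item The visibility obeys (\ref{main}) for every control. At long times its square is at most the compensated fraction
$\kappa$ of the red shift, and this is optimal. In a weak field, the least kinetic energy which keeps a visibility $\Gamma$
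is $\Gamma^2\,m\,g\,\Delta x$. For a dense discrete spectrum the bound takes the form (\ref{discrete}).
\item The quadratic term at short times is bounded by (\ref{short}), and this is optimal too. For a nearly Gaussian energy
distribution, the time scale $t_2$ can be stretched by the factor $1/(1-\kappa)$ and essentially no further.
\item External potentials do affect the coherence. For finitely many levels, static wells remove the accumulating phases
exactly, leaving a loss which is of second order in the relative spread of the rest energy, uniformly in time.
\end{itemize}
These statements concern the one-particle Hamiltonian (\ref{H}), with each branch kept in its own cell. Operations which
change the internal energy, depend on it, or exchange the branches are excluded, as they could undo the dephasing directly.
The optimality is proved in the limit of a small Compton wavelength and a small relative spread of the rest energy. The
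constant $7$ is not claimed to be the best one, and the wells of section 4 are not claimed to be practical.

\begin{thebibliography}{99}
\bibitem{ZC} M.~Zych, F.~Costa, I.~Pikovski, and \v{C}.~Brukner, Nat. Commun. \textbf{2} (2011) 505.
\bibitem{NP} I.~Pikovski, M.~Zych, F.~Costa, and \v{C}.~Brukner, Nat. Phys. \textbf{11} (2015) 668.
\bibitem{NP1} I.~Pikovski, M.~Zych, F.~Costa, and \v{C}.~Brukner, New J. Phys. \textbf{19} (2017) 025011;
arXiv:1508.03296.
\bibitem{AB} S.~L.~Adler and A.~Bassi, ``Gravitational decoherence for mesoscopic systems'', arXiv:1506.04414.
\bibitem{SKL} A.~Shariati, M.~Khorrami, and F.~Loran, ``Decoherence in quantum systems in a static gravitational
field'', arXiv preprint (October 2016).
\bibitem{YT} V.~I.~Yudin and A.~V.~Taichenachev, ``Mass defect effects in atomic clocks'', arXiv:1703.05290.
\bibitem{HMZ} R.~Haustein, G.~J.~Milburn, and M.~Zych, ``Mass-energy equivalence in harmonically trapped particles'',
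arXiv:1906.03980.
\bibitem{SF} G.~Sorci, J.~Foo, D.~Leibfried, C.~Sanner, and I.~Pikovski, ``Quantum signatures of proper time in optical
ion clocks'', arXiv:2509.09573.
\bibitem{Ro} A.~Roura, ``Gravitational redshift in quantum-clock interferometry'', arXiv:1810.06744.
\bibitem{PFZ} J.~Paczos, J.~Foo, and M.~Zych, ``Witnessing mass-energy equivalence with trapped atom interferometers'',
arXiv:2406.19037.
\bibitem{Mi} T.~B.~Mieling, ``Internal dynamics and guided motion in general relativistic quantum interferometry'',
arXiv:2602.21001.
\bibitem{KMF} Y.~Kaku, A.~Matsumura, and T.~Fujita, ``Effective time advance of quantum clocks under postselection'',
arXiv:2611.12609.
\bibitem{Gr} D.~M.~Greenberger, J. Math. Phys. \textbf{11} (1970) 2329.
\bibitem{KM} S.~Kudaka and S.~Matsumoto, ``Uncertainty principle for proper time and mass'', arXiv:quant-ph/9901019.
\bibitem{Ha} M.~Han, ``One motion--staticity sphere: proper time as a conditional mass response'', arXiv:2612.15474.
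\bibitem{Wi} E.~P.~Wigner, Phys. Rev. \textbf{98} (1955) 145.
\bibitem{Sm} F.~T.~Smith, Phys. Rev. \textbf{118} (1960) 349.
\bibitem{Ub} H.~\"Uberall, Phys. Rev. \textbf{119} (1960) 365.
\bibitem{AM} J.~Agler and J.~E.~McCarthy, \textit{Pick interpolation and Hilbert function spaces} (American Mathematical
Society, 2002).
\bibitem{He} I.~W.~Herbst, Commun. Math. Phys. \textbf{53} (1977) 285.
\bibitem{RS} M.~Reed and B.~Simon, \textit{Methods of modern mathematical physics IV} (Academic Press, 1978),
section XIII.12.
\end{thebibliography}

\end{document}
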